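\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Optimal bounds for abelian automorphism groups of surfaces
of general type with large $K^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an abelian group of automorphisms of a minimal surface of
general type with large $K^2$ has order at most $12.5K^2+100$, and a
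cyclic one at most $12.5K^2+90$. More generally, for every $\gamma\ge2$
we find the optimal bound for abelian groups when $K^2$ is large and the
surface has no fibration of genus less than $\gamma$. Its leading
coefficient is $(2\gamma+1)^2/\gamma(\gamma-1)$, which decreases to 4.
The proof uses products of canonical eigenforms, Freiman's lemma and a
sharp inequality for fibrations with abelian automorphisms.
\end{abstract}

\section{Introduction}

How large a group of automorphisms of a variety of general type can be
is a question that goes back to Hurwitz and Wiman. On a curve of genus
$g\ge2$, the whole group has order at most $84(g-1)$, an abelian subgroup
at most $4g+4$ \cite{Maclachlan}, and a cyclic subgroup at most $4g+2$.
For a minimal surface $S$ of general type with canonical class $K$, Xiao
\cite{XiaoI,XiaoII} found the exact counterpart of the first bound,
namely $|\Aut(S)|\le42^2K^2$.

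For an abelian subgroup $G$, Xiao \cite{Xiao1990} proved in 1990 that
$|G|\le52K^2+32$ when $K^2\ge140$, leaving the optimal bound open. Cai
\cite{Cai} obtained $36K^2+24$ when $\chi(\OO_S)\ge8$. Recently Liu and
Wang \cite[Theorem~5.2]{LiuWang} showed that $|G|\le100K^2$ always holds,
with equality only if $K^2=1$. For groups preserving a fibration of
genus 2, Chen \cite{Chen} found the optimal bound $12.5K^2+100$.

Here we solve the problem for large $K^2$, and we determine how the
answer depends on the fibrations of $S$. Put
\[
 c_g=\frac{(2g+1)^2}{g(g-1)}=4+\frac{8g+1}{g(g-1)}\qquad(g\ge2).
\]
The sequence $c_2=25/2$, $c_3=49/6$, $c_4=27/4,\ldots$ decreases to 4.
If $S$ has no fibration of genus less than $\gamma$, and $K^2$ is large
in terms of $\gamma$, we prove that
\begin{equation}\label{eq:main}
 |G|\le c_\gamma\,(K^2+8\gamma-8).
\end{equation}
For each $\gamma$, equality holds for infinitely many values of $K^2$.
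The condition on fibrations is empty for $\gamma=2$. In that case
$p_g(S)>3^9$ suffices, and for cyclic $G$ the constant term drops from
100 to 90. We do not treat small surfaces, and some restriction is
necessary: the double plane branched along the Fermat octic has $K^2=2$
and an abelian group of order 128.

The use of repeated characters in pluricanonical systems, detected by
counting sums of lattice points, is due to Xiao \cite{Xiao1990}. A
repeated character gives a pencil of $G$-invariant curves, to which the
bound $4g+4$ applies. These curves may have large genus, and this limits
the resulting constants. We also recall an announcement by X.~L\"u and
S.-L.~Tan of the bound $12.5K^2+100$ for $p_g>6$. We have no reference
for it and do not use it, but we claim no priority for the case
$\gamma=2$ of \eqref{eq:main}.

Our approach is to find a pencil of small degree whose members are
permuted by $G$, and to estimate $K^2$ from an orbit of singular members.
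Section~\ref{sec:fibrations} provides the estimate. Let $f$ be a
fibration of genus $g$ preserved by $G$, and let $H\subset G$ be the
subgroup acting trivially on the base. If a singular fibre has an orbit
of $s$ fibres, then Theorem~\ref{thm:fibration} gives
\[
 s\,|H|\le c_gK_f^2.
\]
The slope inequality proves this when the fibre has many vanishing
cycles. Otherwise we show that either its multiple components contribute
enough to $K_f^2$, or the quotient by $H$ degenerates as a pointed curve.

In Section~\ref{sec:surfaces} we construct the pencil. When $|G|>4K^2$,
no eigenspace of $H^0(2K)$ defines a generically finite map. This leads
to a linear bound on the number of distinct products of 2 canonical
eigenforms. By Freiman's lemma, the ratios of these forms then generate
a group of bounded rank. Hence one ratio is an $N$-th power, with $N$ as
large as we wish, and its $N$-th root defines the pencil. The Hodge index
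theorem gives $K_f^2\le(1+2/N)^2K^2$, and \eqref{eq:main} follows.

\medskip
\noindent\textbf{Notations and conventions.}
We work over $\C$. A fibration $f\colon X\to C$ is a morphism with
connected fibres from a smooth projective surface onto a smooth curve.
Its genus is that of a general fibre $F_t$, and $K_f=K_X-f^*K_C$.
We write $e$ for the topological Euler number and $\equiv$ for numerical
equivalence. A component of a fibre is \emph{simple} if it has
multiplicity 1, and \emph{multiple} otherwise.

\section{Abelian groups acting on a fibration}\label{sec:fibrations}

In this section $f\colon X\to C$ is a relatively minimal fibration of
genus $g\ge2$. By Arakelov's theorem, $K_f$ is nef \cite{Beauville1982}.
Let $G$ be a finite abelian group of automorphisms of $X$ permuting the
fibres, and let $H$ be the kernel of its action on $C$. Then
$|H|\le4g+4$.

Let $F_t/H$ have genus $h$ and $b$ branch points, of orders
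$m_1,\ldots,m_b$. The \emph{label} of the $i$-th branch point is the
element of $H$ that fixes the points above it and acts on their tangent
lines by $\exp(2\pi\sqrt{-1}/m_i)$. We write $H$ additively. The labels
have sum 0, so $b\ne1$, and they generate $H$ if $h=0$. They are
preserved by monodromy and by $G$.

\subsection{Three lower bounds for \texorpdfstring{$K_f^2$}{the relative canonical degree}}

For a fibre $F$, put $e_F=e(F)-e(F_t)$ and $Y_F=F-F_\red$. Adjunction gives
\begin{equation}\label{eq:milnor}
 e_F=K_f\cdot Y_F-F_\red^2+\sum_p\mu_p\ \ge\ \sum_p\mu_p,
\end{equation}
where the $\mu_p$ are the Milnor numbers of $F_\red$. The slope
inequality $K_f^2\ge(4-4/g)\deg f_*\omega_f$ \cite{Xiao1987} and
Noether's formula $12\deg f_*\omega_f=K_f^2+\sum e_F$ give the first bound:
\begin{equation}\label{eq:slope}
 K_f^2\ge\frac{g-1}{2g+1}\sum_Fe_F.
\end{equation}

Choose a Galois cover $C'\to C$, of degree $n$, over which the
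ramification points of $F_t\to F_t/H$ become sections and the curve
marked with these points has a stable model $\cX\to C'$. We take the
ramification index over each fibre to be divisible by all its
multiplicities. Let $\cX_0\to C'$ be the unmarked stable model.

\begin{lemma}\label{lem:zariski}
Put $Y=\sum_FY_F$. The divisor $K_f-Y$ is pseudo-effective, and the nef
part $P$ of its Zariski decomposition satisfies $P\cdot F_t=2g-2$ and
\begin{equation}\label{eq:zariski}
 K_f^2\ge\sum_F(K_f+P)\cdot Y_F.
\end{equation}
Moreover, $P\cdot E\le\max\{0,(K_f-Y)\cdot E\}$ for every irreducible
curve $E$.
\end{lemma}

\begin{proof}
Let $\mu\colon X'\to\cX_0$ be a resolution admitting a morphism
$\rho\colon X'\to X$. At a general point of a fibre component, $f$ has
the form $t=x^k$ in coordinates $x,y$. There the relative form $dy$
generates $\OO_X(K_f-Y)$, and it also generates the relative canonical
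sheaf of the normalized base change. Since $\cX_0$ has canonical
singularities, the vertical divisor $\rho^*(K_f-Y)-\mu^*K_{\cX_0/C'}$ is
effective outside the $\rho$-exceptional curves. Pushing forward, we see
that $K_f-Y$ is the sum of a nef $\mathbb Q$-divisor and an effective
vertical one. Its negative part is therefore vertical, so
$P\cdot F_t=2g-2$. As $K_f$ and $P$ are nef,
\[
 K_f^2\ge K_f\cdot Y+K_f\cdot P\ge K_f\cdot Y+Y\cdot P.
\]
Finally, $P\cdot E=0$ if $E$ lies in the negative part, and
$P\cdot E\le(K_f-Y)\cdot E$ otherwise.
\end{proof}

The quotient $\cY=\cX/H$, with its branch sections $s_1,\ldots,s_b$, is a
family of stable pointed curves \cite{BR}, and $K_{\cX/C'}$ is the
pullback of $K_{\cY/C'}+\sum(1-1/m_i)s_i$. Put
\[
 \psi_i=-\frac{s_i^2}{n}\ge0,\qquad w_i=1-\frac1{m_i^2}\ge\frac34,\qquad
 \kappa=\frac{K_{\cY/C'}^2}{n}+\sum_iw_i\psi_i.
\]
Then $K_{\cX/C'}^2=n|H|\kappa$. By the base change inequality
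$nK_f^2\ge K_{\cX_0/C'}^2$ \cite{Tan}, and since
$K_{\cX_0/C'}^2\ge K_{\cX/C'}^2$, we obtain the third bound:
\begin{equation}\label{eq:modular}
 K_f^2\ge|H|\,\kappa.
\end{equation}

\subsection{Degenerations of the pointed quotient}

Give the \emph{weight} $k/n$ to a node of a fibre of $\cY$ with local
equation $xy=\tau^k$, where $\tau$ is a parameter on $C'$. Let $\delta$
be the total weight of the nodes, and $\delta_F$ the weight of those
above the point $f(F)$.

Call 2 labels $\alpha,\beta$ a \emph{special pair} if
$\langle\alpha\rangle\cap\langle\beta\rangle=0$ and their orders are
$(2,l)$, with $l\ge2$, or $(3,3)$. Let $\delta_{\alpha\beta}$ be the
total weight of the nodes that cut off a subcurve of genus 0 with exactly
2 marked points, labelled $\alpha$ and $\beta$.

\begin{lemma}\label{lem:kappa}
One has $\kappa\ge\delta/12$, and $\kappa\ge\delta_{\alpha\beta}/c_g$ for
every special pair.
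\end{lemma}

\begin{proof}
Since $c_g>4$, the second claim holds whenever
$\kappa\ge\delta_{\alpha\beta}/4$.

\smallskip
\emph{Step 1: quotients of positive genus.}
Suppose that $h\ge1$. The minimal resolution of $\cY$ is obtained from a
relatively minimal semistable fibration by $\nu$ blow-ups at smooth
points of fibres. Let that fibration have $\nu_0$ nodes and relative
canonical class $\omega$, so that $n\delta=\nu_0+\nu$ and
$n\delta_{\alpha\beta}\le\nu$. By stability, every centre lies on at
least 2 sections. Hence
\[
 n\kappa\ge\omega^2-\nu+\frac34\Bigl(\sum_i\omega\cdot s_i+2\nu\Bigr).
\]
If $h\ge2$, then $\omega$ is nef and $\omega^2\ge\nu_0/5$ by
\eqref{eq:slope}. If $h=1$, then $\omega^2=0$, $\omega\cdot s_i=\nu_0/12$
and $b\ge2$. In both cases $n\kappa\ge\nu_0/8+\nu/2$, which proves both
claims.

\smallskip
\emph{Step 2: a formula in genus 0.}
Let $h=0$. We may assume that $b\ge4$, since otherwise $\kappa=\delta=0$.
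One has $K_{\cY/C'}^2=-n\delta$. For distinct $i,j,k$, the number
$\psi_i$ is the weight of the nodes separating $i$ from both $j$ and $k$.
Thus $\psi_i+\psi_j$ is the weight of the nodes separating $i$ from $j$.
Given numbers $v_{ij}=v_{ji}$ with $\sum_{j\ne i}v_{ij}=3/4$ for all $i$,
it follows that
\begin{equation}\label{eq:cuts}
 \kappa\ge\sum_{\text{nodes}}(\text{weight})\cdot
 \Bigl(\sum_{i\in T,\ j\notin T}v_{ij}-1\Bigr),
\end{equation}
where $T$ is the set of marked points on one side of the node. Constant
$v_{ij}$ give $\kappa\ge\frac{b-4}{2(b-1)}\delta$. This proves the first
claim for $b\ge5$ and the second for $b\ge7$.

Let $I$ and $J$ be the sets of points labelled $\alpha$ and $\beta$. As
the labels have sum 0, neither set has $b-1$ elements. If
$|I|+|J|\ge b-1$, then $H=\langle\alpha\rangle\oplus\langle\beta\rangle$.

\smallskip
\emph{Step 3: 6 branch points.}
Split the points into 2 parts of size at least 2, containing $I$ and $J$
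respectively. Put $v_{ij}=1/8$ between the parts. Inside a part of size
$2$, $3$ or $4$, put $v_{ij}=1/4$, $3/16$ or $1/6$ respectively. All
coefficients in \eqref{eq:cuts} are nonnegative, and they equal $1/4$ at
the nodes counted by $\delta_{\alpha\beta}$.

\smallskip
\emph{Step 4: 5 branch points.}
If $|I|+|J|\le3$, arrange the points on a pentagon so that every point of
$I$ is adjacent to every point of $J$. Taking $v_{ij}=1/8$ on the sides
and $1/4$ on the diagonals, we conclude as in Step~3.

Otherwise $H=\langle\alpha\rangle\oplus\langle\beta\rangle$. Averaging
the formula for $\psi_i$ over $j,k$ expresses $\kappa$ as a sum over the
nodes, in which a node with $|T|=2$ has coefficient
\[
 -1+\frac12\sum_{i\in T}w_i+\frac16\sum_{i\notin T}w_i\ \ge\ \frac18.
\]
Consider a node counted by $\delta_{\alpha\beta}$. For orders $(3,3)$ its
coefficient is $1/3$. For orders $(2,2)$ we have $g=2$ and $1/8>1/c_2$.
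For orders $(2,l)$ with $l\ge3$, some point outside $T$ has order at
least 3, and order 4 if $l=4$. The coefficient is then at least $1/4$ for
$l\ge4$. For $l=3$ it is at least $47/216>1/5$; here $|H|=6$, so $g\le9$
and $c_g>5$.

\smallskip
\emph{Step 5: 4 branch points.}
Each of the 3 types of nodes has total weight $\delta/3=\psi_i$. Thus
\[
 \kappa=\Bigl(1-\sum_i\frac1{m_i^2}\Bigr)\frac\delta3.
\]
Since $g\ge2$, at most 2 of the $m_i$ equal 2. The first factor is
therefore at least $5/18$. This proves the first claim, and also the
second if $|I|=|J|=1$.

Otherwise $H=\langle\alpha\rangle\oplus\langle\beta\rangle$ and
$\delta_{\alpha\beta}\le2\delta/3$. For orders $(3,3)$ the first factor
is $5/9$, which suffices. For orders $(2,l)$, the labels are
$(\alpha,\alpha,\beta,-\beta)$ or $(\alpha,\beta,\beta,-\alpha-2\beta)$,
and $l\ge3$. Hence $\kappa\ge(1/4-1/l^2)\delta_{\alpha\beta}$. The
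Riemann--Hurwitz formula gives $2g+1\le3l-2$, so
\[
 \frac14-\frac1{c_g}=\frac{8g+1}{4(2g+1)^2}\ge\frac{17}{20(3l-2)}
 \ge\frac1{l^2}.\qedhere
\]
\end{proof}

\subsection{Every singular fibre contributes to one of the bounds}

\begin{lemma}\label{lem:bordered}
Let a finite abelian group $A$ act faithfully, preserving orientation, on
a compact connected oriented real surface $\Sigma$ with nonempty boundary
and $e(\Sigma)<0$. Then $|A|\le4-2e(\Sigma)$. If $|A|>2-2e(\Sigma)$, then
$\Sigma/A$ is a disc with 2 branch points, of orders $(2,l)$ or $(3,3)$,
and $A$ is the direct sum of the corresponding stabilizers.
\end{lemma}

\begin{proof}
The Riemann--Hurwitz formula gives $-e(\Sigma)\ge|A|/2$, unless
$\Sigma/A$ is a disc with exactly 2 branch points. In that case let $k,l$
be their orders. The stabilizers generate $A$, so $|A|$ divides $kl$, and
\[
 |A|+2e(\Sigma)=\frac{|A|}{kl}\bigl(4-(k-2)(l-2)\bigr).
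\]
Both statements follow.
\end{proof}

\begin{proposition}\label{prop:local}
Every singular fibre $F$ satisfies at least one of the following:
\begin{itemize}
\item[\rm(a)] $e_F\ge g|H|/(2g+1)$;
\item[\rm(b)] $(K_f+P)\cdot Y_F\ge|H|/c_g$;
\item[\rm(c)] $\delta_F\ge3$;
\item[\rm(d)] for some special pair, the nodes above $f(F)$ contribute at
least $1$ to $\delta_{\alpha\beta}$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $|H|\le4g+4$, condition (a) holds if $e_F\ge|H|/2$ or
$e_F\ge2g+1$. Likewise, (b) holds if its left side is at least $|H|/4$ or
at least $g-1$.

\smallskip
\emph{Step 1: a decomposition of the nearby fibre.}
Blow up non-nodal singular points of the reduced fibre until the total
transform $\widetilde F$ has nodal support. Every $(-1)$-curve of
$\widetilde F$ is exceptional and meets the other components in at least
3 points.

A \emph{tail} is a maximal chain $E_1,\ldots,E_k$ of smooth rational
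components in which $E_1$ meets the rest of $\widetilde F$ once and every
other $E_i$ meets it twice. These curves have square at most $-2$. Hence,
if $E_1$ has multiplicity $n_1$, the multiplicities of
$E_1,\ldots,E_k$ and of the component carrying the tail are strictly
increasing multiples of $n_1$. The part of a nearby fibre $F_t$ lying
along the tail consists of $n_1$ discs.

Call a component \emph{inner} if it lies in no tail. For an inner
component $E$, let $E^\circ$ be obtained from $E$ by removing the nodes
of $\widetilde F_\red$, except those where tails are attached. Let
$\Sigma_E$ be the part of $F_t$ along $E^\circ$ and its tails. It is a
branched cover of $E^\circ$, of degree the multiplicity of $E$, with one
branch point for each tail. The $\Sigma_E$ are glued along circles to
form $F_t$, and we choose them compatibly with $H$.

We have $e(\Sigma_E)\le0$. Indeed, if $E^\circ$ is compact then
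$\Sigma_E=F_t$, and if $E^\circ$ were a disc with at most 1 branch point
then $E$ would lie in a tail. If $E$ is a $(-1)$-curve, then
$e(\Sigma_E)<0$. Otherwise $E^\circ$ would be a disc with 2 branch points
of order 2. Its tails would be $(-2)$-curves $E',E''$, and
$(2E+E'+E'')^2=0$ would contradict Zariski's lemma.

It follows that $d_E:=e(E^\circ)-e(\Sigma_E)\ge0$. Let $r_p$ be the
number of branches of $F_\red$ at $p$. From
$\sum_Ee(E^\circ)=2-2p_a(\widetilde F_\red)=e(F)-\sum_p(r_p-1)$ we get
\begin{equation}\label{eq:decomposition}
 e_F=\sum_p(r_p-1)+\sum_Ed_E.
\end{equation}
For a connected union $W$ of inner components, let $\Sigma_W$ be the
union of their $\Sigma_E$. If $W$ is a tree of smooth rational curves
meeting the other inner components in $r$ points, then
\begin{equation}\label{eq:tree}
 \sum_{E\subset W}d_E=2-r-e(\Sigma_W).
\end{equation}

\smallskip
\emph{Step 2: isolated critical points.}
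Suppose that $f$ has an isolated critical point $p\in F$, with stabilizer
$H_p\subset H$. If $|H_p|\le2\mu_p$, then \eqref{eq:milnor}, applied to
the orbit of $p$, gives $e_F\ge|H|/2$. Assume that $|H_p|>2\mu_p$.

We use the following property of stable reduction. Suppose that a model
of $X/H$ has a point $uv=t^k$ above $f(F)$, off the horizontal branch
curve, whose vanishing cycle bounds no disc with at most 1 branch point.
Then it yields nodes of $\cY$ of total weight at least $k$. Indeed,
semistable reduction requires no blow-up at this point, and stabilization
sends it to a node without lowering the exponent.

If $p$ is a node and $H_p$ preserves its branches, then $X/H$ has local
equation $uv=t^{|H_p|}$. Both branches are simple, so neither lies in a
tail. By Step~1, the vanishing cycle bounds no disc in $F_t$. Its image
therefore bounds no disc with at most 1 branch point, and
$\delta_F\ge|H_p|\ge3$.

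In all other cases, the quotient of the Milnor fibre by $H_p$ is a disc
with 2 branch points, whose labels form a special pair generating $H_p$.
For $\mu_p\ge2$ this is Lemma~\ref{lem:bordered}. For a node whose
branches are exchanged, $H_p\cong(\Z/2)^2$ and the orders are $(2,2)$.
The 2 labels act at $p$ as commuting reflections with distinct mirrors.
Thus $X/H$ is smooth at the image of $p$, with the coordinate axes as
branch curves. A nearby fibre meets each axis once, so the axes are local
sections. Blowing up their intersection gives a node $uv=t$ that cuts off
these 2 marked points. Hence (d) holds unless $(h,b)=(0,3)$.

If $(h,b)=(0,3)$, then $H=H_p$. By the Riemann--Hurwitz formula, the
orders are $(2,l)$ with $l\in\{2g+1,2g+2\}$. Then $|H|=2l$ and
$e_F\ge\mu_p=l-1$, which gives (a).

\smallskip
\emph{Step 3: non-nodal points with a simple and a multiple branch.}
Suppose that $F_\red$ has such a point $p$, and let $W$ be the tree of
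inner exceptional curves above $p$. It contains a $(-1)$-curve, so
$e(\Sigma_W)<0$. The surface $\Sigma_W$ is the Milnor fibre at $p$,
possibly with discs attached. It is connected because $p$ has a simple
branch. We have $r\le r_p$, and
\eqref{eq:decomposition} and \eqref{eq:tree} give
\[
 e_F\ge\frac{|H|}{|H_p|}\bigl(1+r_p-r-e(\Sigma_W)\bigr).
\]
If $r=0$, then $\Sigma_W=F_t$ and $e_F\ge2g+1$. If $0<r<r_p$, the first
statement of Lemma~\ref{lem:bordered} gives $e_F\ge|H|/2$. If $r=r_p$,
simple and multiple branches give distinct boundary circles of
$\Sigma_W/H_p$. This quotient is then not a disc, and the second
statement of the lemma gives $e_F\ge|H|/2$.

\smallskip
\emph{Step 4: the remaining fibres.}
We may now assume that the simple components are smooth and disjoint, and
meet the multiple ones only at nodes of $F_\red$. Let $F_1$ be their sum.
For a simple component $E$, the number $(K_f-Y)\cdot E$ equals
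$-e(\Sigma_E)$ if $E$ is inner, and $-1$ otherwise. Since
$Y_F\ge(F-F_1)/2$, Lemma~\ref{lem:zariski} gives
\begin{equation}\label{eq:half}
 2P\cdot Y_F\ge2g-2-P\cdot F_1\ge
 -\sum_{E\text{ inner, multiple}}e(\Sigma_E).
\end{equation}
If no simple component is inner, then $P\cdot Y_F\ge g-1$ and (b) holds.

Otherwise, let $Z$ be a connected component of the divisor $F-F_1$ that
meets inner simple components, say in $r\ge1$ points. Let it meet the
other simple components in $r'$ points. Let $W$ be the union of the inner
components above $Z$, and let $H_Z$ be the stabilizer of $Z$ in $H$. The
surface $\Sigma_W$ is connected, since $Z$ meets a simple component.
Adjunction on $\widetilde F$ and the projection formula give
\[
 -e(\Sigma_W)=(K_f+F_\red)\cdot Z-r'
 =K_f\cdot Z+(Z-Z_\red)\cdot F_1-r'\ge r>0.
\]
Thus $|H_Z|\le4-2e(\Sigma_W)$ by Lemma~\ref{lem:bordered}.

If $K_f\cdot Z>0$, then $K_f\cdot(Z-Z_\red)\ge1$. Summing over the orbit
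of $Z$ and using \eqref{eq:half}, we obtain
\[
 (K_f+P)\cdot Y_F\ge\frac{|H|}{|H_Z|}\Bigl(1-\frac{e(\Sigma_W)}2\Bigr)
 \ge\frac{|H|}4.
\]
If $K_f\cdot Z=0$, then $Z$ is supported on an ADE configuration, so
\eqref{eq:tree} applies to $W$. The $r$ points contribute $r$ to the
first sum in \eqref{eq:decomposition}. Hence
\[
 e_F\ge\frac{|H|}{|H_Z|}\bigl(2-e(\Sigma_W)\bigr)\ge\frac{|H|}2.\qedhere
\]
\end{proof}

\subsection{The fibration inequality}

\begin{theorem}\label{thm:fibration}
If the $G$-orbit of a singular fibre consists of $s$ fibres, then
\[
 s\,|H|\le c_gK_f^2.
\]
The total number of singular fibres is at most $40K_f^2/|H|$.
\end{theorem}

\begin{proof}
The fibres in an orbit satisfy the same condition of
Proposition~\ref{prop:local}, with the same special pair in case (d). In
case (a) apply \eqref{eq:slope}, and in case (b) apply
\eqref{eq:zariski}. In cases (c) and (d) apply \eqref{eq:modular} and
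Lemma~\ref{lem:kappa}.

By the same bounds, each of (a) and (b) holds for at most $c_gK_f^2/|H|$
fibres, and $\delta_F\ge1$ for at most $12K_f^2/|H|$ fibres. Since
$2c_g+12\le37$, the second statement follows.
\end{proof}

\section{Surfaces with large abelian groups}\label{sec:surfaces}

Let $S$ be a minimal surface of general type, let $K=K_S$, and let
$G\subset\Aut(S)$ be abelian.

\subsection{An invariant pencil bounds the group}

An \emph{invariant pencil} is a dominant $G$-equivariant rational map
$S\dashrightarrow C$ to a smooth curve, with irreducible general fibre
$D$. Let $f\colon X\to C$ be its relatively minimal model, of genus
$g\ge2$. The surface $X$ dominates $S$, and $G$ acts on it. Define $H$ as
before, and put
\[
 \overline G=G/H,\qquad u=\frac{K\cdot D}{K^2}.
\]
We call $u$ the \emph{relative degree} of the pencil. The Hodge index
theorem gives $D^2\le u^2K^2$. Since $2g-2\le K\cdot D+D^2$, we have
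\begin{equation}\label{eq:hodge}
 K_f^2\le K^2+8g-8\le(1+2u)^2K^2.
\end{equation}
If $C$ is irrational, then $X=S$. The same holds if $K^2>(2g-2)^2$,
because a base point would give $D^2\ge1$ and
$K^2\le(K\cdot D)^2\le(2g-2)^2$.

\begin{proposition}\label{prop:pencil}
Suppose that $u\le1/3$. If $g(C)\le1$, then
\begin{equation}\label{eq:pencil}
 |G|\le c_g(K^2+8g-8).
\end{equation}
If $g(C)\ge2$, then $|G|\le\frac{34}3K^2+64$, and \eqref{eq:pencil} holds
provided that $u\le1/8$.
\end{proposition}

\begin{proof}
Suppose that $C=\PP^1$. There are at least 3 singular fibres. Otherwise
$f$ would be isotrivial \cite{Beauville1981} and trivialized by a cyclic
cover $\PP^1\to\PP^1$, so $S$ would be uniruled. If $\overline G$ is
cyclic, some singular fibre thus has an orbit of $|\overline G|$ fibres,
and Theorem~\ref{thm:fibration} gives $|G|\le c_gK_f^2$. If $\overline G$
is not cyclic, it has order 4.

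Suppose that $C$ is elliptic. There is a singular fibre, since $e(S)>0$.
If $\overline G$ acts freely, then $|G|\le c_gK_f^2=c_gK^2$. Otherwise a
point has a stabilizer of order $2,3,4$ or $6$. Its orbit lies among the
$4,3,2$ or $1$ fixed points of that stabilizer, so $|\overline G|\le9$.

When $|\overline G|\le9$, we have $|G|\le36(g+1)$. The condition
$u\le1/3$ implies $K^2\ge3$ and $2g-2\le4K^2/9$, so $g+1\le K^2$. Since
$c_g(8g-8)\ge32(g+1)$, inequality \eqref{eq:pencil} holds again.

Finally, let $g(C)\ge2$. Then $K^2\ge8(g-1)(g(C)-1)$ and $2g-2=uK^2$, so
\[
 |G|\le16(g+1)\bigl(g(C)+1\bigr)\le\Bigl(2+\frac4{g-1}+16u\Bigr)K^2+64.
\]
This gives both remaining claims.
\end{proof}

\subsection{Products of eigenforms force a pencil of small degree}

Freiman's lemma \cite[Lemma~5.13]{TaoVu} states that a finite set $A$ of
affine dimension $d$ in a real vector space satisfies
\[
 |A+A|\ge(d+1)|A|-\frac{d(d+1)}2.
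\]
The right side increases with $d$ in the range $d<|A|$.

\begin{proposition}\label{prop:small}
Fix $\varepsilon>0$ and an integer $N\ge1$. If $|G|>(4+\varepsilon)K^2$
and $K^2$ is large in terms of $\varepsilon$ and $N$, then $S$ has an
invariant pencil of relative degree at most $1/N$. For $N=3$, it is
enough that $|G|>12.5K^2$ and $p_g(S)>3^9$.
\end{proposition}

\begin{proof}
Assume that every invariant pencil has $u>1/N$. Put $p=p_g(S)$, and
choose a basis $\omega_1,\ldots,\omega_p$ of $H^0(K)$ consisting of
eigenforms.

\smallskip
\emph{Step 1: repeated characters.}
Let $r\in\{1,2\}$, and let $V\subset H^0(rK)$ be an eigenspace of
dimension at least 2. The rational map given by $V$ is constant on
$G$-orbits. If it were generically finite, its degree would lie between
$|G|$ and $r^2K^2$, which is impossible. Hence it is composed with an
invariant pencil. Let its moving part be numerically equivalent to $aD$.
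Then $|\overline G|\le a$ and $au\le r$, so $a<2N$. Moreover,
\begin{equation}\label{eq:repeated}
 |G|\le a(4g+4)\le2rK^2+2aD^2+16N,\qquad aD^2\le r^2K^2.
\end{equation}
If $r=1$ or $D^2=0$, this gives $|G|\le4K^2+16N$, a contradiction. Thus
the $\omega_i$ have distinct characters, and for $r=2$ the base of the
pencil is $\PP^1$.

\smallskip
\emph{Step 2: each eigenspace contains few products.}
We claim that an eigenspace $V$ of $H^0(2K)$ contains, up to scalars, at
most $B$ products $\omega_i\omega_j$, where $B$ depends only on $N$.

Under the explicit hypotheses for $N=3$ we may take $B=1$. Indeed, if
$\dim V\ge2$, then \eqref{eq:repeated} gives $|G|\le12K^2+48$. This is
impossible, since $K^2\ge2p-4$.

In general, suppose that $\dim V\ge2$ and consider the pencil of Step~1.
We have $K_f^2\le25K^2$ by \eqref{eq:hodge}, and
$|H|\ge|G|/a\ge2K^2/N$. By Theorem~\ref{thm:fibration}, there are at most
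$500N$ singular fibres. Let $T\subset\PP^1$ consist of their images and
of the points with nontrivial stabilizer in $\overline G$. Then
$|T|\le500N+6$.

A nonzero element of $V$ is determined, up to a scalar, by an effective
divisor of degree $a$ on $\PP^1$. Suppose that the divisor of a product
$\omega_i\omega_j$ contains a point $z\notin T$. The member of the pencil
over $z$ is irreducible, so it lies in, say, $\dv(\omega_i)$. Its whole
orbit then lies in $\dv(\omega_i)$. Let $t$ be a function on
$\PP^1/\overline G$ whose only pole is a simple pole at the image of $z$.
The form $t\omega_i$ is holomorphic and has the same character as
$\omega_i$, contrary to Step~1. So the divisors of products are supported
on $T$, and we may take $B=(500N+6)^{2N}$.

\smallskip
\emph{Step 3: a ratio of eigenforms is an $N$-th power.}
Let $A$ be the set of the $p$ classes $\omega_i/\omega_1$ in
$\C(S)^*/\C^*$. It generates a free abelian group $\Lambda$, of some rank
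$d$, which we write additively. By Step~2 and the
Bogomolov--Miyaoka--Yau inequality,
\[
 |A+A|\le B\,h^0(2K)=B\bigl(K^2+\chi(\OO_S)\bigr)\le10B(p+1).
\]
If $d\ge10B$, Freiman's lemma gives $|A+A|\ge(10B+1)p-5B(10B+1)$, and so
$p\le50B^2+15B$. Since $p\ge K^2/9-1$, for large $K^2$ we conclude that
$d<10B$ and $p>N^d$. In the explicit case we get $d\le9$, so again
$p>N^d$.

Thus 2 distinct elements of $A$ are congruent modulo $N\Lambda$. This
means that $\omega_i/\omega_j=\varphi^N$ for a nonconstant eigenfunction
$\varphi$. If $M$ is the polar divisor of $\varphi$, then
$NM\le\dv(\omega_j)$, so $K\cdot M\le K^2/N$. The Stein factorization of
$\varphi$ is an invariant pencil with $u\le1/N$, a contradiction.
\end{proof}

\subsection{The optimal bounds}

\begin{theorem}\label{thm:main}
For every integer $\gamma\ge2$ there is a constant $N_\gamma$ with the
following property. Let $S$ be a minimal surface of general type with
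$K^2\ge N_\gamma$, and let $G\subset\Aut(S)$ be an abelian group that
preserves no fibration of $S$ of genus less than $\gamma$. Then
\[
 |G|\le\frac{(2\gamma+1)^2}{\gamma(\gamma-1)}\,(K^2+8\gamma-8).
\]
Equality holds for surfaces with arbitrarily large $K^2$ and no fibration
of genus less than $\gamma$.
\end{theorem}

\begin{proof}
Choose $N\ge8$ such that $c_{\gamma+1}(1+2/N)^2\le c_\gamma$. We may
assume that $|G|>c_\gamma K^2$. Since $c_\gamma>4$,
Proposition~\ref{prop:small} gives an invariant pencil with $u\le1/N$.
Its genus $g$ is at least $\gamma$, since otherwise it would be a
fibration of $S$ for large $K^2$. If $g>\gamma$, then \eqref{eq:pencil}
and \eqref{eq:hodge} give $|G|\le c_\gamma K^2$. Hence $g=\gamma$, and
\eqref{eq:pencil} is the required bound.

For equality, let $k\ge2$ and $m=(4\gamma+2)k$. The equation
\begin{equation}\label{eq:example}
 y^2=x^{2\gamma+1}+t^m-1
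\end{equation}
defines a smooth double cover $S$ of the Hirzebruch surface
$\mathbb F_{2k}$. Let $\sigma$ be a section of square $2k$ and $\Phi$ a
fibre. The branch curve is the union of the negative section and a smooth
member of $|(2\gamma+1)\sigma|$, so $K$ is the pullback of
$(\gamma-1)\sigma+(k-2)\Phi$. Thus $S$ is minimal of general type, with
$K^2+8\gamma-8=4\gamma(\gamma-1)k$. The diagonal group
$\Z/2\times\Z/(2\gamma+1)\times\Z/m$ has order $4(2\gamma+1)^2k$ and
attains the bound. The fibration given by $t$ has genus $\gamma$, and the
fibres of any other fibration have canonical degree at least $k-2$. For
large $k$, there is therefore no fibration of smaller genus.
\end{proof}

\begin{theorem}\label{thm:explicit}
Let $S$ be a minimal surface of general type with $p_g(S)>3^9$. Every
abelian subgroup of $\Aut(S)$ has order at most $12.5K^2+100$, and every
automorphism of $S$ has order at most $12.5K^2+90$. Both bounds are
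attained for infinitely many values of $K^2$.
\end{theorem}

\begin{proof}
Let $G$ be abelian with $|G|>12.5K^2$. Note that $K^2\ge2p_g-4>39000$.
Proposition~\ref{prop:small} gives an invariant pencil with $u\le1/3$.
By Proposition~\ref{prop:pencil}, $g(C)\le1$ and \eqref{eq:pencil} holds.
If $3\le g\le17$, it gives $|G|\le\frac{49}6(K^2+128)<12.5K^2$. If
$g\ge18$, then $c_g<9/2$, and \eqref{eq:hodge} gives
$|G|<\frac92\cdot\frac{25}9K^2=12.5K^2$. Hence $g=2$ and
$|G|\le12.5K^2+100$.

The pencil is thus a genus 2 fibration of $S$. Its base is $\PP^1$, since
for an elliptic base the proof of Proposition~\ref{prop:pencil} gives
$|G|\le\max\{12.5K^2,108\}$. By Chen \cite[Theorem~0.3]{Chen}, a cyclic
group of automorphisms of a relatively minimal genus 2 fibration over
$\PP^1$, on a surface of general type, has order at most $12.5K^2+90$.
This proves the second bound.

The surfaces \eqref{eq:example} with $\gamma=2$ attain the first bound.
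Replacing $m=10k$ by $10k-1$ keeps the branch curve smooth and
$K^2=8k-8$. The diagonal group becomes cyclic, of order
$100k-10=12.5K^2+90$.
\end{proof}

\begin{corollary}
For every $\varepsilon>0$, a minimal surface of general type with $K^2$
sufficiently large and an abelian group of more than
$(4+\varepsilon)K^2$ automorphisms has a fibration whose genus is bounded
in terms of $\varepsilon$. The number $4$ cannot be lowered.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $c_\gamma<4+\varepsilon$. The double
plane branched along the Fermat curve of degree $2n\ge8$ has
$K^2=2(n-3)^2$ and an abelian group of order $8n^2>4K^2$. Its canonical
class is $n-3$ times an ample class, so each of its fibrations has
$2g-2\ge n-3$.
\end{proof}

\end{document}
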